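# A short proof of a Berry–Esseen bound for linear spectral statistics of sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Hu, Bai and Hu proved that the Bai–Silverstein central limit theorem holds at rate $O(n^{-1/2+\kappa})$ in Kolmogorov distance, for every $\kappa>0$, when the entries have ten moments. We give a much shorter proof, which yields the rate $O(n^{-1/2})$ under eight moments. An exact resolvent identity reduces the statistic to a sum of quadratic forms, each centred in its own column. Stein's method applies directly to such a sum, and a single covariance computation gives both the mean and the variance.

## 1. The result

Let $X=(x_{ij})$ be a $p\times n$ random matrix and $B=n^{-1}T^{1/2}XX^*T^{1/2}$. We assume the following.

- **(A1)** The $x_{ij}$ are i.i.d., with $\mathbb Ex_{11}=0$, $\mathbb E|x_{11}|^2=1$ and $\sup_n\mathbb E|x_{11}|^8<\infty$.
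- **(A2)** Either $X$ and $T$ are real and $\mathbb Ex_{11}^4=3$, in which case we put $\nu=2$; or $\mathbb Ex_{11}^2=0$ and $\mathbb E|x_{11}|^4=2$, in which case we put $\nu=1$.
- **(A3)** $y_n=p/n\to y\in(0,\infty)$. The matrix $T$ is deterministic, Hermitian, nonnegative definite and bounded in norm. Its spectral distribution $H_p$ converges weakly to $H$.
- **(A4)** The function $f$ is real on the real axis and analytic near
$$I=\big[\liminf\lambda_{\min}(T)\,(1-\sqrt y)_+^2,\ \limsup\|T\|\,(1+\sqrt y)^2\big].$$

Fix an open rectangle $\Omega\supset I$, symmetric about $\mathbb R$, on which $f$ is analytic. The values of $f$ outside $\Omega$ are immaterial. Fix a compact interval $J\subset\Omega$ containing $I$ in its interior. Contours lie in $\Omega$ and wind once positively around $J$. Throughout, $n$ is large.

For $z\in\mathbb C^+$, let $m(z)$ be the unique solution in $\mathbb C^+$ of
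$$z=\zeta(m):=-\frac1m+y_n\int\frac{t}{1+tm}\,dH_p(t),\tag{1}$$
and put $m(\bar z)=\overline{m(z)}$. Then $m$ is the Stieltjes transform of the probability measure $(1-y_n)\delta_0+y_nF_n$, where $F_n=F^{y_n,H_p}$ is the generalized Marchenko–Pastur law, and $F_n$ is supported in $J$ for large $n$ [SB; BS04, §1]. Define
$$\phi_t=\frac{tm}{1+tm},\qquad a(z,w)=y_n\int\phi_t(z)\phi_t(w)\,dH_p(t),\qquad \Lambda=-\log(1-a).$$
Write $\partial_1$ for the derivative in the first variable. The statistic and its Bai–Silverstein mean and variance are
$$L_n=\operatorname{tr}f(B)-p\int f\,dF_n,$$
$$\mu_n=-\frac1{2\pi i}\oint f(z)\,\partial_1\Lambda(z,z)\,dz,\qquad \sigma_n=-\frac1{2\pi^2}\oint\!\!\oint f'(z)f'(w)\Lambda(z,w)\,dz\,dw.$$
Section 2 checks that these are well defined and agree with the formulas in [CHBH]. Let $d_K$ denote Kolmogorov distance and let $Z$ be standard normal.

**Theorem 1.** *Under (A1)–(A4) there is a constant $C$, independent of $n$, such that whenever $\sigma_n>0$,*
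$$d_K\left(\frac{L_n-(\nu-1)\mu_n}{\sqrt{\nu\sigma_n/2}},\,Z\right)\le\frac{C(1+\sigma_n^{-1})}{\sqrt n}.\tag{2}$$
*If $f$ is nonconstant on $\Omega$ and $H\ne\delta_0$, then $\liminf\sigma_n>0$, so the distance is $O(n^{-1/2})$.*

### Previous results

Bai and Silverstein [BS04] proved the central limit theorem without a rate. Najim and Yao [NY] extended it to general fourth moments and nonanalytic $f$. Chatterjee [C09] obtained total variation bounds for entries that are smooth functions of Gaussian variables. Bao and He [BH] obtained nearly optimal Kolmogorov rates for Wigner matrices.

For the present model, the best result known to us is Theorem 1.1 of Cui, Hu, Bai and Hu [CHBH], and we know of no other proof of it. It gives the rate $O(n^{-1/2+\kappa})$ under (A1)–(A4) with ten moments in place of eight.

That paper takes as known that $\sigma_n$ is of order one. We prove this in Section 6, apart from two cases that must be excluded. If $f$ is constant, then $\sigma_n=0$. If $H=\delta_0$, normality can fail: $T=\operatorname{diag}(1,0,\dots,0)$ and $f(x)=(x-1)^2$ give a rescaled $\chi^2_1$ limit. The factor $p$ in $L_n$ is missing from the displayed definition of $G_n$ in [CHBH], but is used in its proofs.

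### What is new

Theorem 1 contains both cases of the theorem of [CHBH], removes the factor $n^\kappa$, and needs two fewer moments. We do not claim that the rate is optimal.

The main contribution is the proof. The argument of [CHBH] uses a martingale decomposition, moments of all orders of truncated quadratic forms, and six estimates for a smoothed Stein equation. It then computes the variance and the mean separately, the latter through an expansion of triple products of quadratic forms.

Here the exact identity (15) replaces the martingale, and one unsmoothed inequality (Lemma 3) replaces the six estimates. One short computation (Lemma 5) gives both mean and variance. Only four moments of quadratic forms are needed, and truncation is used only to locate the extreme eigenvalues.

Several ideas are borrowed, and we prove each in the form used.

- The monotonicity and symmetry argument in Lemma 3 is due to Shao and Zhang [SZ, Z]. Resampling coordinates in Stein's method follows [C08].
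- Lemma 2 is a second-moment form of fluctuation averaging [EKYY].
- Bounds polynomial in $1/|\operatorname{Im}z|$, and the stability argument in Lemma 4, follow Haagerup and Thorbjørnsen [HT].
- The Helffer–Sjöstrand formula was applied to this model in [NY].
- Combining a self-consistent equation with Stein's method is in the spirit of [LLW].

## 2. Standard facts

We use the Efron–Stein inequality and the following three classical facts.

**(F1) Quadratic forms** [BS98, Lemma 2.7; BS04, (1.15)]. Let $x$ be a column of $X$, and put $q(A)=x^*Ax-\operatorname{tr}A$ for a deterministic complex matrix $A$. Under (A1) and (A2),
$$\|q(A)\|_4\le C(\operatorname{tr}AA^*)^{1/2},\qquad \mathbb E\,q(A_1)q(A_2)=\operatorname{tr}A_1A_2+(\nu-1)\operatorname{tr}A_1A_2^{\mathsf T}.$$
Here and below, $\|\cdot\|_r$ is the $L^r$ norm of a random variable.

**(F2) Extreme eigenvalues** [BS04, (1.9a), (1.9b)]. Suppose the entries of $X$ are i.i.d. and standardized, have bounded fourth moments, and are bounded by $o(\sqrt n)$. Then for all $\epsilon,\ell>0$, the spectrum of $XX^*/n$ lies in $[(1-\sqrt y)_+^2-\epsilon,(1+\sqrt y)^2+\epsilon]$ with probability $1-o(n^{-\ell})$.

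**(F3) Stein's equation** [CGS, Lemma 2.3]. For $x\in\mathbb R$, the equation
$$g'(s)-sg(s)=\mathbf 1_{s\le x}-\mathbb P(Z\le x)$$
has an absolutely continuous solution for which $|g(s)|$, $|g'(s)|$ and $|sg(s)|$ are at most $1$, and $sg(s)$ is nondecreasing. The equation defines $g'$ at $s=x$.

**The kernel $\Lambda$.** Subtracting (1) at $z$ and at $w$ gives
$$(z-w)\,m(z)m(w)=(m(z)-m(w))(1-a(z,w)).\tag{3}$$
Taking $w=\bar z$ shows that $a(z,\bar z)=y_n\int|\phi_t(z)|^2dH_p(t)<1$ for nonreal $z$. So for each eigenvalue $t$ of $T$, the meromorphic function $\phi_t$ is bounded, hence holomorphic, on $\mathbb C\setminus J$.

The maximum principle gives $a(z,\bar z)<1$ on all of $\mathbb C\setminus J$, and Cauchy–Schwarz gives $|a(z,w)|<1$. Thus $\Lambda$ is holomorphic on $(\mathbb C\setminus J)^2$. By conjugation symmetry, $\mu_n$ and $\sigma_n$ are real.

Letting $w\to z$ in (3) gives $m'=m^2/(1-a(z,z))$. Hence
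$$\partial_1\Lambda(z,z)=\frac{y_n\int m^3t^2(1+tm)^{-3}dH_p}{\big(1-y_n\int m^2t^2(1+tm)^{-2}dH_p\big)^2},\qquad \Lambda=a\int_0^1\frac{dt}{1-ta}.$$
These are the integrands in [CHBH].

## 3. Normal approximation

Consider functions of independent variables $\omega_1,\dots,\omega_n$. Let $\mathbb E_j$ denote integration over $\omega_j$ **alone**, and let $P_j=1-\mathbb E_j$. The $P_j$ are commuting orthogonal projections in $L^2$. The Efron–Stein inequality reads $\operatorname{Var}Y\le\sum_j\|P_jY\|_2^2$.

For a family $\xi=(\xi_1,\dots,\xi_n)$, define the norm
$$[\xi]=\max_{j\ne k}\ \max\big\{\sqrt n\,\|\xi_j\|_4,\ n\,\|P_k\xi_j\|_4\big\}.$$
If $Y$ does not depend on $\omega_k$, then
$$\|P_k\xi_j\|_4\le2\|\xi_j-Y\|_4.\tag{4}$$
Applying this to $|\xi_j|$ with $Y=|\mathbb E_k\xi_j|$ gives $[\,|\xi|\,]\le2[\xi]$.

**Lemma 2.** *For complex families $\xi$ and $\psi$,*
$$\Big\|\sum_jP_j(\xi_j\psi_j)\Big\|_2\le3n^{-1/2}[\xi][\psi].$$

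*Proof.* Normalize so that $[\xi]=[\psi]=1$, and put $Y_j=\xi_j\psi_j$. Then $\|Y_j\|_2\le n^{-1}$. For $k\ne j$, Hölder's inequality gives
$$\|P_kY_j\|_2\le\|\xi_j\psi_j-(\mathbb E_k\xi_j)(\mathbb E_k\psi_j)\|_2\le2n^{-3/2}.$$
Since $\langle P_jY_j,P_kY_k\rangle=\langle P_kY_j,P_jY_k\rangle$, the squared norm of the sum is at most $n\cdot n^{-2}+n^2\cdot4n^{-3}=5/n$. ∎

**Lemma 3.** *Let $W\in L^2$ and $u_j,v_j\in L^4$ be real, with $\mathbb E_ju_j=0$. Then*
$$d_K(W,Z)\le\Big\|W-\sum_ju_j\Big\|_1+\Big\|1-\sum_j\mathbb E_j(u_jv_j)\Big\|_1+\frac{[u]}{\sqrt n}\Big(10\sum_j\|P_jW-v_j\|_2+54[v]\Big).$$

*Proof.* Take independent copies $\tilde\omega_j$. Let $Y^j$ be $Y$ with $\omega_j$ replaced by $\tilde\omega_j$, and put $D_jY=Y-Y^j$. Let $g$ be as in (F3). Exchangeability and $\mathbb E_ju_j=0$ give
$$\mathbb E[u_jg(W)]=\tfrac12\mathbb E\big[D_ju_j\,(g(W)-g(W^j))\big].$$

The function $V(s)=sg(s)-\mathbf 1_{s\le x}$ is a sum of two nondecreasing functions. It satisfies $|V|\le2$ and $|g'(s)-g'(t)|\le|V(s)-V(t)|$. Therefore
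$$|g(W)-g(W^j)-g'(W)D_jW|\le D_jW\,\big(V(W)-V(W^j)\big).$$
Exchanging $\omega_j$ and $\tilde\omega_j$ shows that
$$\tfrac12\mathbb E\big[|D_ju_j|\,D_jW\,(V(W)-V(W^j))\big]=\mathbb E\big[|D_ju_j|\,D_jW\,V(W)\big].$$
Sum over $j$ and use $\mathbb P(W\le x)-\mathbb P(Z\le x)=\mathbb E[g'(W)-Wg(W)]$. This gives
$$d_K(W,Z)\le\Big\|W-\sum_ju_j\Big\|_1+\Big\|1-\tfrac12\sum_jD_ju_j\,D_jW\Big\|_1+2\Big\|\sum_j|D_ju_j|\,D_jW\Big\|_1.$$

Replace $D_jW=D_jP_jW$ by $D_jv_j$ in both sums. By Cauchy–Schwarz this costs at most $10\sum_j\|u_j\|_2\|P_jW-v_j\|_2$.

Finally, apply Lemma 2 with the pairs $(\omega_j,\tilde\omega_j)$ as the independent variables. The families $(D_ju_j)$, $(|D_ju_j|)$ and $(D_jv_j)$ have norms at most $2[u]$, $4[u]$ and $2[v]$. Integration over the $j$th pair sends $\frac12D_ju_jD_jv_j$ to $\mathbb E_j(u_jv_j)$, and sends $|D_ju_j|D_jv_j$ to $0$ by antisymmetry. Replacing the summands by these integrals costs at most $(6+48)n^{-1/2}[u][v]$. ∎

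## 4. Resolvent estimates

### Notation

The independent variables are now the columns of $X$. Write $B=\sum_jr_jr_j^*$, where $r_j$ is the $j$th column of $n^{-1/2}T^{1/2}X$. For nonreal $z$, put
$$G=(B-z)^{-1},\qquad G_j=(B-r_jr_j^*-z)^{-1},\qquad \beta_j=(1+r_j^*G_jr_j)^{-1},$$
$$b=-zm,\qquad M=(bT-z)^{-1},\qquad S=\operatorname{tr}(G-M),$$
$$\tau(A)=n^{-1}\operatorname{tr}TA,\qquad Q_j(A)=r_j^*Ar_j-\tau(A).$$

Let $\eta$ be the minimum of $1$, $|\operatorname{Im}z|$ and, when $w$ is present, $|\operatorname{Im}w|$. We write $Y=O_r(\delta)$ if
$$\|Y\|_r\le C_R\,\delta\,\eta^{-N}\quad\text{for every }R\text{ and all nonreal }z,w\text{ with }|z|,|w|\le R.$$
Here $N$ is an absolute constant, and $C_R$ does not depend on $n$, $z$, $w$ or the column indices. In this section $O$ means $O_\infty$.

If $Y$ is holomorphic off $\mathbb R$, such a bound passes to $Y'$ by Cauchy's formula on a circle of radius $\eta/2$. It also passes to $(Y(z)-Y(w))/(z-w)$: divide directly if $|z-w|\ge\eta$, and otherwise average $Y'$ along the segment.

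### Elementary identities and bounds

For $\operatorname{Im}z>0$ and $\lambda\ge0$ we have $\operatorname{Im}\frac z{\lambda-z}\ge0$. Hence $\operatorname{Im}b\le0$, and both $z(1+r_j^*G_jr_j)$ and $z(1+\tau(G_j))$ have imaginary part at least $\operatorname{Im}z$. With conjugation symmetry, this shows that
$$\|G\|,\ \|G_j\|,\ \|M\|,\ b,\ \beta_j,\ \text{and}\ \ \tilde\beta_j:=(1+\tau(G_j))^{-1}\quad\text{are all }O(1).$$
The rank-one inversion formula gives
$$r_j^*G=\beta_jr_j^*G_j,\qquad Gr_j=\beta_jG_jr_j,\qquad G_j-G=\beta_jG_jr_jr_j^*G_j.\tag{5}$$
Since $G-G_j$ has rank at most one and norm $O(1)$, we have $\tau((G-G_j)A)=O(\|A\|/n)$.

Equation (1) says that $1/b=1+\tau(M)$, so $1/b=O(1)$. Together with $r_j^*Gr_j=1-\beta_j$, $BG=\mathrm{Id}+zG$ and $bTM=\mathrm{Id}+zM$, this gives
$$\sum_j\beta_j=n-p-z\operatorname{tr}G,\qquad nb=n-p-z\operatorname{tr}M.\tag{6}$$
In particular, $\operatorname{tr}M=p\int(\lambda-z)^{-1}dF_n(\lambda)$.

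Suppose $A$ does not depend on column $j$ and $\|A\|=O(1)$. Then $\mathbb E_jQ_j(A)=0$, and (F1) gives
$$Q_j(A)=O_4(n^{-1/2}),\qquad Q_j(A)=O_4(n^{-1})\ \text{ if }\operatorname{rank}A\le1.\tag{7}$$
We need two families of such forms:
$$U_j=Q_j(G_jM),\qquad \varepsilon_j=Q_j(G_j).$$
Removing a column $k\ne j$ changes $G_j$ by a matrix of rank at most one and norm $O(1)$. So (4) and (7) give
$$[U]=O(1),\qquad[\varepsilon]=O(1).\tag{8}$$

### Traces

**Lemma 4.** *Uniformly over deterministic $A$ with $\|A\|\le1$, we have $\operatorname{tr}A(G-M)=O_2(1)$.*

*Proof.* By conjugation we may assume $\operatorname{Im}z>0$.

*Variance.* By (5), (7) and $\beta_j-\tilde\beta_j=-\beta_j\tilde\beta_j\varepsilon_j$,
$$\operatorname{tr}AG=\operatorname{tr}AG_j-\beta_jr_j^*G_jAG_jr_j=\operatorname{tr}AG_j-\tilde\beta_j\tau(G_jAG_j)+O_2(n^{-1/2}).$$
Thus $P_j\operatorname{tr}AG=O_2(n^{-1/2})$, and Efron–Stein gives $\operatorname{Var}\operatorname{tr}AG=O(1)$.

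*Mean.* Put $\hat b=\mathbb E\beta_1$, $\hat m=-\hat b/z$ and $\hat M=(\hat bT-z)^{-1}$. By (6), $\hat m$ is the Stieltjes transform of the expected spectral distribution of $X^*TX/n$. This is a probability measure on $[0,\infty)$ with mean $\tau(\mathrm{Id})$. Hence $\|\hat M\|\le1/\eta$. Jensen's inequality gives $\operatorname{Im}\hat m\ge\eta(|z|+\tau(\mathrm{Id}))^{-2}$, so $1/\hat m=O(1)$.

By (7) and the variance bound, $r_1^*G_1Ar_1=Q_1(G_1A)+\tau(GA)+O(1/n)$ has variance $O(1/n)$. Its mean is $\mathbb E\tau(GA)+O(1/n)$. Comparing $\beta_1$ with an independent copy shows that
$$\operatorname{Var}\beta_1\le\|\beta_1\|_\infty^4\operatorname{Var}(r_1^*G_1r_1)=O(1/n).$$
By Cauchy–Schwarz, therefore,
$$\mathbb E\operatorname{tr}BGA=n\,\mathbb E[\beta_1r_1^*G_1Ar_1]=\hat b\,\mathbb E\operatorname{tr}TGA+O(1).\tag{9}$$
Replace $A$ by $A\hat M$ and use $G-\hat M=\hat M(\hat bT-B)G$. This gives
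$$\mathbb E\operatorname{tr}A(G-\hat M)=O(1).\tag{10}$$

*Stability.* Apply (9) with $A=\mathrm{Id}$, and then (10) with $A=T$. We get $1-\hat b=\hat b\,\tau(\hat M)+O(1/n)$. After division by $\hat m$, this reads
$$\hat z:=\zeta(\hat m)=z+O(1/n).$$
If $|\hat z-z|\le\eta/2$, uniqueness in (1) gives $\hat m=m(\hat z)$, so $|\hat m-m(z)|\le2\eta^{-2}|\hat z-z|$. Otherwise $|\hat m-m(z)|\le2/\eta\le4\eta^{-2}|\hat z-z|$.

In both cases $\hat b-b=O(1/n)$. Hence $\|\hat M-M\|=O(1/n)$, and (10) holds with $M$ in place of $\hat M$. ∎

Put $e_j=1/\beta_j-1/b=\varepsilon_j+\tau(G_j-M)$. The last term is $O(1)$, and by Lemma 4 it is also $O_2(1/n)$. It is therefore $O_4(n^{-1/2})$. Thus
$$e_j=O_4(n^{-1/2}),\qquad e_j=\varepsilon_j+O_2(1/n).\tag{11}$$
Using $\beta_j=b-b\beta_je_j$ once and then twice, we obtain
$$\beta_j=b+O_4(n^{-1/2}),\qquad \beta_j=b-b^2\varepsilon_j+O_2(1/n).\tag{12}$$

### One covariance

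Define
$$K(z,w)=\tau\Big(\frac{zM(z)-wM(w)}{z-w}\,M(z)\Big),\qquad c(z)=-\frac{zm'}{m}=\frac{z^2m'}{b}=O(1),$$
with $K(z,z)$ defined by continuity. We claim that
$$c\,(1-z\tau(M^2))=1,\qquad c(z)K(z,w)=\partial_1\Lambda(z,w).\tag{13}$$
Both identities use $M=-z^{-1}(\mathrm{Id}+mT)^{-1}$. For the first, differentiate $1+zm=y_n\int\phi_t\,dH_p$ to get $m+zm'=z^2m'\tau(M^2)$. For the second, (3) gives
$$c(z)K(z,w)=\frac{m'(z)}{m(z)}\,\frac{m(z)-m(w)}{z-w}\int\frac{y_nt^2\,dH_p(t)}{(1+tm(z))^2(1+tm(w))}=\frac{\partial_1a(z,w)}{1-a(z,w)}.$$

**Lemma 5.** *We have*
$$\tau\big(G(w)BG(z)M(z)\big)=K(z,w)+O_2(1/n),$$
$$b(z)b(w)\sum_j\mathbb E_j[U_j(z)\varepsilon_j(w)]=\nu K(z,w)+O_2(n^{-1/2}).$$

*Proof.* We have $G(w)BG(z)=(zG(z)-wG(w))/(z-w)$. So the first estimate follows from Lemma 4, with $A=M(z)T$ held fixed, and the rule for divided differences.

For the second, put $A_j=G_j(z)M(z)TG_j(w)$. In the real case $T^{1/2}G_j(w)T^{1/2}$ is symmetric. So in both cases (F1) gives
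$$\mathbb E_j[U_j(z)\varepsilon_j(w)]=\frac\nu n\,\tau(A_j).$$
By (5), (7) and (12),
$$r_j^*G(z)M(z)TG(w)r_j=\beta_j(z)\beta_j(w)\,r_j^*A_jr_j=b(z)b(w)\tau(A_j)+O_2(n^{-1/2}).$$
The average of the left side over $j$ is $\tau(G(w)BG(z)M(z))$. Now apply the first estimate. ∎

### The decomposition

**Proposition 6.** *Put $u_j=-cbU_j$ and $v_j=-(b\varepsilon_j)'$. Then $\mathbb E_ju_j=0$, both $[u]$ and $[v]$ are $O(1)$, and*
$$S(z)=\sum_ju_j(z)+(\nu-1)\partial_1\Lambda(z,z)+O_1(n^{-1/2}),\tag{14a}$$
$$P_jS(z)=v_j(z)+O_2(1/n),\tag{14b}$$
$$\sum_j\mathbb E_j[u_j(z)v_j(w)]=\nu\,\partial_z\partial_w\Lambda(z,w)+O_2(n^{-1/2}).\tag{14c}$$

*Proof.* The forms $u_j$ and $v_j$ are centred in column $j$ by construction. The norm bounds follow from (8) and Cauchy's formula.

*(14a).* From $G-M=M(bT-B)G$ and (5),
$$S=nb\,\tau(GM)-\sum_j\beta_j\big(U_j+\tau(G_jM)\big).$$
By (6), $nb=\sum_j\beta_j+zS$. By (5), $\sum_j\beta_j(G_j-G)=GBG$. Substituting these gives the exact identity
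$$\boxed{\ \big(1-z\tau(GM)\big)\,S=-\sum_j\beta_jU_j-\tau(GBGM).\ }\tag{15}$$

By Lemma 4 and Cauchy–Schwarz, the left side is $(1-z\tau(M^2))S+O_1(1/n)$. By (7) and (12), the right side is
$$-b\sum_jU_j+b^2\sum_jU_j\varepsilon_j-\tau(GBGM)+O_1(n^{-1/2}).$$
Lemma 2 and (8) let us replace each $U_j\varepsilon_j$ by $\mathbb E_j[U_j\varepsilon_j]$, at total cost $O_2(n^{-1/2})$. Lemma 5 with $w=z$ then gives
$$(1-z\tau(M^2))S=-b\sum_jU_j+(\nu-1)K(z,z)+O_1(n^{-1/2}).$$
Multiply by $c$ and use (13).

*(14b).* Since $r_j^*G_j^2r_j=(1/\beta_j)'=e_j'-b'/b^2$, equations (5), (11) and (12) give
$$\operatorname{tr}(G-G_j)=\beta_j\Big(\frac{b'}{b^2}-e_j'\Big)=\frac{b'}b-b'\varepsilon_j-b\varepsilon_j'+O_2(1/n).$$
Apply $P_j$, which annihilates $\operatorname{tr}G_j$ and deterministic terms, and fixes $v_j$.

*(14c).* Multiply the second estimate of Lemma 5 by $c(z)$, use (13), and differentiate in $w$. ∎

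## 5. Proof of the bound (2)

**Step 1: locating the spectrum.** Let $\tilde X$ be obtained by standardizing the variables $x_{ij}\mathbf 1_{|x_{ij}|\le n^{1/3}}$. By (A1), no entry is truncated outside an event of probability at most $Cpn\cdot n^{-8/3}\le Cn^{-2/3}$. When no entry is truncated,
$$X=s_n\tilde X+d_n\mathbf 1_p\mathbf 1_n^{\mathsf T},\qquad s_n\to1,\quad |d_n|\le Cn^{-7/3}.$$
The last matrix has norm $o(1)$. Apply (F2) to $\tilde X$, and use Weyl's inequality for singular values. Since the eigenvalues of $B$ lie between $\lambda_{\min}(T)\lambda_{\min}(XX^*/n)$ and $\|T\|\,\|XX^*/n\|$, we obtain
$$\mathbb P(\operatorname{spec}B\not\subset J)\le Cn^{-2/3}.\tag{16}$$

**Step 2: from resolvents to $f$.** Let $N$ exceed all the exponents of $\eta^{-1}$ in Proposition 6. Take real smooth cutoffs $\chi_0$, equal to $1$ near $J$, and $\theta$, even and equal to $1$ near $0$. Choose their supports so that
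$$\chi(x+is)=\theta(s)\sum_{l=0}^N\chi_0^{(l)}(x)\frac{(is)^l}{l!}$$
has compact support in $\Omega$. Then $\chi=1$ on a complex neighbourhood of $J$. With $\bar\partial=\frac12(\partial_x+i\partial_s)$, the differentiated sum telescopes, so $|\bar\partial\chi(z)|\le C|\operatorname{Im}z|^N$. Define
$$\mathcal I[h]=\frac1\pi\int_\Omega f(z)\,\bar\partial\chi(z)\,h(z)\,d^2z.$$
This functional has four properties.

1. By Minkowski's inequality, it turns an $O_r(\delta)$ term into a variable of $L^r$ norm at most $C\delta$. The same holds for the norm $[\cdot]$, and for $\mathcal I$ applied in both $z$ and $w$.
2. If $h(\bar z)=\overline{h(z)}$, then $\mathcal I[h]$ is real. This applies to $S$ and to $v_j$.
3. By the Cauchy–Pompeiu formula, $\mathcal I[(\lambda-z)^{-1}]=(f\chi_0)(\lambda)$ for real $\lambda$. So $\mathcal I[S]=L_n$ whenever $\operatorname{spec}B\subset J$.
4. By Green's formula, $\mathcal I[h]=-\frac1{2\pi i}\oint fh\,dz$ when $h$ is holomorphic off $J$. Hence $\mathcal I[\partial_1\Lambda(z,z)]=\mu_n$. Integrating by parts in each variable also gives $\mathcal I_z\mathcal I_w[\partial_z\partial_w\Lambda]=\sigma_n/2$.

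**Step 3: conclusion.** Put $\rho=\sqrt{\nu\sigma_n/2}$ and define the real variables
$$W=\frac{\mathcal I[S]-(\nu-1)\mu_n}\rho,\qquad \hat u_j=\frac{\operatorname{Re}\mathcal I[u_j]}\rho,\qquad \hat v_j=\frac{\mathcal I[v_j]}\rho.$$
Then $\mathbb E_j\hat u_j=0$ and $[\hat u],[\hat v]\le C/\rho$. Apply $\mathcal I$ to (14a) and (14b), apply $\mathcal I_z\mathcal I_w$ to (14c), and take real parts. This gives
$$\Big\|W-\sum_j\hat u_j\Big\|_1\le\frac C{\rho\sqrt n},\qquad \|P_jW-\hat v_j\|_2\le\frac C{\rho n},\qquad \Big\|1-\sum_j\mathbb E_j(\hat u_j\hat v_j)\Big\|_1\le\frac C{\rho^2\sqrt n}.$$
Lemma 3 yields $d_K(W,Z)\le C(\rho^{-1}+\rho^{-2})n^{-1/2}$. By (16), replacing $\mathcal I[S]$ by $L_n$ changes this distance by at most $Cn^{-2/3}$. This proves (2). ∎

## 6. The variance does not degenerate

It remains to prove the last assertion of Theorem 1. Expanding $\Lambda=\sum_{k\ge1}a^k/k$ gives
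$$\sigma_n=2\sum_{k\ge1}\frac{y_n^k}k\int\gamma_n(t_1,\dots,t_k)^2\,dH_p^{\otimes k},\qquad \gamma_n(t_1,\dots,t_k)=\frac1{2\pi i}\oint f'\phi_{t_1}\cdots\phi_{t_k}\,dz.$$
Each $\gamma_n$ is real, so all terms are nonnegative.

Suppose that $H\ne\delta_0$ and that $\sigma_n\to0$ along a subsequence. We show that $f$ is constant. Passing to a further subsequence, we may assume that $F_n$ converges weakly. Then
$$b(z)=1-y_n\int\frac{\lambda}{\lambda-z}\,dF_n(\lambda)$$
converges locally uniformly on $\mathbb C\setminus J$ to a function $b_\infty$.

Fix $t>0$ in the support of $H$, and let $t_n\to t$ be eigenvalues of $T$. The denominator of $\phi_{t_n}=t_nb/(t_nb-z)$ has no zero off $J$. Indeed, a zero at $z\neq0$ would be a pole of $\phi_{t_n}$. If $0\notin J$, then $y<1$ and $b(0)=1-y_n\ne0$.

By Hurwitz's theorem, $tb_\infty-z$ has no zero off $J$ either. Thus
$$\phi_{t_n}\to\phi:=\frac{tb_\infty}{tb_\infty-z}$$
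locally uniformly on $D=(\mathbb C\cup\{\infty\})\setminus J$. Each $\phi_{t_n}$ is injective on $D$, because it is a Möbius function of $m$ and $z=\zeta(m(z))$. The nonconstant limit $\phi$ is therefore injective too.

Fix $k\ge1$. The integral of $\gamma_n^2$ against $H_p^{\otimes k}$ tends to zero, while each neighbourhood of $(t,\dots,t)$ has measure bounded below for large $n$. So $\gamma_n\to0$ along some $k$-tuples of eigenvalues converging to $(t,\dots,t)$. It follows that
$$\oint f'\phi^k\,dz=0.$$
This also holds for $k=0$.

The set $\phi(D)$ is a simply connected domain in $\mathbb C$. By Runge's theorem, for each $\lambda\in J$ the function $(z-\lambda)^{-1}$ is a uniform limit, on the contour, of polynomials in $\phi(z)$. Cauchy's formula now gives $f'(\lambda)=0$ for all $\lambda\in J$. Hence $f$ is constant on $\Omega$, which completes the proof of Theorem 1. ∎
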